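\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dif}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\begin{document}

\title[Lagrange stability with indefinite energy]{Lagrange Stability of Polynomial Hamiltonian Systems with Indefinite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

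\begin{abstract}
We determine, outside a set of measure zero, which polynomial Hamiltonian systems with two degrees of freedom have only bounded solutions. The energy need not be definite, so the results cover an oscillator coupled to a ghost (a degree of freedom with negative kinetic energy) and Lagrangians with second derivatives. For almost every system of degree at least three, either all solutions are bounded or every energy level contains a solution that blows up in finite time. The terms of highest degree decide which. Bounded motion occurs for a set of positive measure of ghost systems whose only polynomial first integrals are functions of the energy. At weak coupling this set has nearly full measure, although it is nowhere dense. We also give an explicit family of interacting Pais--Uhlenbeck oscillators, containing an arbitrary quintic potential, whose solutions are all bounded.

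The proof attaches a closed surface to each energy level at infinity. If the flow on this surface has Diophantine rotation numbers, a KAM theorem without twist provides invariant tori that confine the motion. No closeness to an integrable system is required. The contact structure at infinity forces the rotation numbers to vary monotonically with a parameter, and this leads to the classification almost everywhere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

KAM theory can prove that solutions are bounded when no conserved quantity confines them. In two degrees of freedom an invariant torus can separate its energy level, and a sequence of such tori going to infinity traps every orbit. Morris \cite{Mor} and Dieckerhoff and Zehnder \cite{DZ} treated Littlewood's problem on forced oscillators in this way. Their arguments use the fact that, at large amplitude, the system is close to an explicit integrable one.

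A different boundedness problem comes from Hamiltonians whose energy is unbounded in both directions. By Ostrogradsky's construction, they arise from non-degenerate Lagrangians with higher derivatives, the basic example being the Pais--Uhlenbeck oscillator \cite{PU}. They also arise in cosmology and gravitation; see the survey \cite{Sm26}. The standard model is
\begin{equation}\label{eq:ghost}
H=\tfrac12p_x^2-\tfrac12p_y^2+V(x,y),
\end{equation}
where $y$ is called a \emph{ghost}. Conservation of energy allows both oscillators to grow together, and a generic coupling is widely expected to make them do so.

Smilga \cite{Sm05} observed numerically that nonlinear Pais--Uhlenbeck oscillators can have an island of bounded motion surrounded by solutions that blow up. A ghost is called \emph{benign} if no solution blows up, and Damour and Smilga \cite{DS} gave several classes of benign systems. Deffayet, Mukohyama and Vikman \cite{DMV} found an integrable interacting system \eqref{eq:ghost} with the stronger property that all solutions are bounded. With Held \cite{DHMV}, they extended this to a large integrable class that includes polynomial potentials. They asked whether stability extends to non-integrable systems, gave numerical evidence that it can, and pointed out the lack of a criterion separating stable interactions from unstable ones.

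Errasti D\'iez, Gaset Rif\`a and Staudt \cite{EGS} reviewed the known proofs of boundedness and unified them: each rests on a conserved quantity that confines the motion. More recent work treats integrable Pais--Uhlenbeck interactions \cite{FF} and chaotic models that are confined by a coercivity argument \cite{MF}.

Here we answer the question of \cite{DHMV} and give such a criterion for polynomial Hamiltonians with two degrees of freedom. The terms of highest degree define a flow on a closed surface at infinity. If this flow has Diophantine rotation numbers, all solutions are bounded. If it has an equilibrium or a hyperbolic closed orbit, some solutions blow up. Both conclusions hold for arbitrary terms of lower degree, and the two cases cover almost every system. In particular, almost every benign system has only bounded solutions.

The expectation of generic instability turns out to depend on the meaning of ``generic''. When the highest-degree terms of $V$ are close to those of two uncoupled confining oscillators, blow-up occurs on an open dense set of potentials. Nevertheless, a set of nearly full measure consists of stable systems with no second polynomial integral. For one higher-derivative Lagrangian we can decide the matter exactly, because its rotation number is an irrational element of $\QQ(\sqrt2)$.

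Several ingredients are borrowed. The compactification is of the kind introduced by Poincar\'e and McGehee \cite{McG}, and the persistence of self-similar blow-up under lower-order terms is classical \cite{KF}. Carri\`ere and Rozoy \cite{CR} related geodesic completeness of Lorentzian tori to circle diffeomorphisms. Colin de Verdi\`ere and Saint-Raymond \cite{CS} studied hyperbolic cycles at infinity for Hamiltonians homogeneous of degree zero. All small divisor estimates are contained in the linearization theorems for circle maps \cite{Arn,Her79,Yoc} and in Herman's last geometric theorem, published by Fayad and Krikorian \cite{FK}; see R\"ussmann \cite{Rus} for its analytic counterpart at fixed points. Our contribution is the reduction of the boundedness problem to these theorems, the resulting classification, and the examples.

Section~\ref{sec:back} fixes the notation and constructs the flow at infinity. Section~\ref{sec:thm} states the theorems. Section~\ref{sec:lem} collects the lemmas on circle maps, on dependence on a parameter, and on the compactified energy levels. The proofs are given in Section~\ref{sec:proof}. Two computations are left to the appendices: the rotation number of the Pais--Uhlenbeck example, and the Fourier coefficients of the anharmonic oscillator.

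\section{Background and basic constructions}\label{sec:back}

\subsection{Notation}

We write $\TT=\RR/\ZZ$, and smooth means $C^\infty$. A real number $\omega$ is \emph{Diophantine} if, for some $\gamma,\nu>0$, we have $|\omega-m/n|\ge\gamma n^{-\nu}$ for all rationals $m/n$. The other irrational numbers are \emph{Liouville}. Orientation-preserving circle diffeomorphisms are identified with lifts to $\RR$. We denote by $\rho(f)$ the rotation number of $f$, by $R_\omega$ the rotation by $\omega$, and by $\|\cdot\|$ the supremum norm.

The phase space is $\RR^4$, with coordinates $z=(x,y,p_x,p_y)$ and symplectic form $\Omega=\dif p_x\wedge\dif x+\dif p_y\wedge\dif y$. The vector field of $H$ is defined by $i_{X_H}\Omega=-\dif H$. We call $H$ \emph{Lagrange stable} if every solution is bounded, and hence defined for all time. A solution \emph{blows up} if its maximal interval of existence is not $\RR$.

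\subsection{Weighted polynomial Hamiltonians}\label{ssec:fam}

Fix positive integer weights $w_1,\dots,w_4$ with $w_1+w_3=w_2+w_4=\kappa$, and set
\[
\delta_rz=(r^{w_i}z_i)_i,\qquad \cE=\sum_iw_iz_i\partial_{z_i},\qquad \lambda=\kappa^{-1}i_\cE\Omega .
\]
Then $\dif\lambda=\Omega$ and $\delta_r^*\lambda=r^\kappa\lambda$. A function $K$ is \emph{homogeneous of degree $N$} if $K\circ\delta_r=r^NK$ for all $r>0$.

The \emph{principal part} $P$ of a polynomial $H$ is its homogeneous component of highest degree $D$. We always assume $D>\kappa$. We call $P$ \emph{regular} if the origin is its only critical point, and \emph{indefinite} if it takes both signs.

We consider three affine spaces of principal parts, each with its Lebesgue measure. Here $d\ge3$.
\begin{itemize}
\item[$\cP_d$:] All forms of degree $d$ on $\RR^4$. The weights are $(1,1,1,1)$, so $\kappa=2$ and $D=d$.
\item[$\cG_d$:] The Hamiltonians \eqref{eq:ghost} with $V$ a form of degree $d$. The weights are $(2,2,d,d)$, so $\kappa=d+2$ and $D=2d$.
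\item[$\cO$:] The Hamiltonians $p_xy+\frac12p_y^2+U(x,y)$, where
\[
U=u_0x^6+u_1x^4y+u_2x^2y^2+u_3y^3 .
\]
The weights are $(1,2,4,3)$, so $\kappa=5$ and $D=6$. These are the Ostrogradsky Hamiltonians of $\frac12\ddot x^2-U(x,\dot x)$, with $y=\dot x$ and $p_y=\ddot x$.
\end{itemize}
Almost every element is regular. In the first two spaces it suffices that the discriminant be non-zero, and in the third that $u_0\ne0$.

In $\cP_d$ and $\cG_d$ with $d$ even, and in $\cO$, we shall move along the lines $P+\mu G$, where respectively
\begin{equation}\label{eq:G}
G=|z|^d,\qquad G=(x^2+y^2)^{d/2},\qquad G=x^6 .
\end{equation}
In each case $G\ge0$. Hamilton's equations show that a solution of $X_P$ on which $G$ vanishes during an interval of time is the zero solution.

\subsection{The flow at infinity}

The unit sphere $S\subset\RR^4$ is transverse to $\cE$. Every $z\ne0$ can be written uniquely as
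\[
z=\delta_{1/s}u,\qquad u\in S,\quad s>0,
\]
and infinity corresponds to $s=0$. Let $K$ be homogeneous of degree $N$, and write $X_K=Y_K+g_K\cE$ on $S$, with $Y_K$ tangent to $S$. Since $X_K(\delta_rz)=r^{N-\kappa}\delta_rX_K(z)$, Hamilton's equations for $K$ are
\begin{equation}\label{eq:polar}
\dot u=s^{\kappa-N}Y_K(u),\qquad \dot s=-s^{\kappa-N+1}g_K(u).
\end{equation}

Let $P$ be regular and put
\[
\Sigma=\{u\in S:P(u)=0\}.
\]
On $\Sigma$ we have $\dif P(\cE)=DP=0$. Hence $\Sigma$ is a regular level of $P|_S$, and so it is a closed orientable surface. It is non-empty exactly when $P$ is indefinite. The field $Y_P$ is tangent to $\Sigma$. We denote by $Y$, $g$ and $\beta$ the restrictions of $Y_P$, $g_P$ and $\lambda$ to $\Sigma$. The flow $\phi^\tau$ of $Y$ is the \emph{flow at infinity}.

Since $\lambda(\cE)=0$ and $\lambda(X_P)=DP/\kappa$, we have $\beta(Y)=0$. Moreover $\ker\dif P=T_u\Sigma\oplus\RR\cE$ at each $u\in\Sigma$, so that
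\begin{equation}\label{eq:zeros}
\beta_u=0\iff X_P(u)\text{ is a multiple of }\cE(u)\iff Y(u)=0 .
\end{equation}
For $u\in\Sigma$ and $W\in T_uS$, the relation $Y=X_P-g\cE$ gives
\begin{equation}\label{eq:basic}
\Omega(Y,W)=-\dif P(W)-\kappa g\,\lambda(W).
\end{equation}
Taking $W$ tangent to $\Sigma$ and using Cartan's formula, we get $L_Y\beta=-\kappa g\beta$. Therefore
\begin{equation}\label{eq:transport}
(\phi^T)^*\beta=\exp\Big(-\kappa\int_0^Tg\circ\phi^\tau\,\dif\tau\Big)\beta .
\end{equation}
By \eqref{eq:polar}, $s^\kappa$ is multiplied by the same factor along the corresponding solution of $X_P$. Thus a solution grows precisely when neighbouring orbits at infinity approach each other.

\subsection{Rotation numbers at infinity}

A component $\Sigma'$ of $\Sigma$ is a \emph{suspension} if there is a smooth map $\vp:\Sigma'\to\TT$ with connected fibres and $\dif\vp(Y)>0$. The return map to the circle $\vp=0$ is then an orientation-preserving diffeomorphism. Its rotation number is the \emph{rotation number of $\Sigma'$}.

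We use two classical facts about flows on the torus; see \cite[Chapter 14]{KH}. First, a different choice of $\vp$ changes the rotation number by a M\"obius transformation in $GL(2,\ZZ)$, so being Diophantine does not depend on the choice. Second, if $Y$ has neither zeros nor closed orbits on $\Sigma'$, then $\Sigma'$ is a torus and a suspension, with irrational rotation number.

\section{Lagrange stability for indefinite Hamiltonian systems}\label{sec:thm}

\subsection{A criterion at infinity}

\begin{theorem}[Boundedness]\label{thm:bounded}
Let $H$ be a polynomial on $\RR^4$ whose principal part $P$ has degree $D>\kappa$. Assume the following.
\begin{itemize}
\item[$H_1$] The principal part $P$ is regular.
\item[$H_2$] Every component of $\Sigma$ is a suspension.
\item[$H_3$] The rotation number of every component is Diophantine.
\end{itemize}
Then $H$ is Lagrange stable.
\end{theorem}

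\begin{theorem}[Blow-up]\label{thm:blow}
Let $H$ be a polynomial on $\RR^4$ whose principal part $P$ is regular and has degree $D>\kappa$. If $Y$ has a zero or a hyperbolic closed orbit, then every energy level of $H$ contains a solution that blows up. In the second case, every energy level contains a non-empty open set of such solutions.
\end{theorem}

We call $P$ \emph{Diophantine} if it satisfies the hypotheses of Theorem~\ref{thm:bounded}, and \emph{explosive} if it satisfies those of Theorem~\ref{thm:blow}. Neither theorem restricts the terms of lower degree.

\subsection{Typical systems}

\begin{theorem}[Classification almost everywhere]\label{thm:ae}
Let $\cF$ be one of the spaces $\cP_d$, $\cG_d$, $\cO$.
\begin{itemize}
\item[(a)] Almost every $P\in\cF$ is Diophantine or explosive. For these $P$, a polynomial with principal part $P$ has a complete flow if and only if it is Lagrange stable.
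\item[(b)] If $d$ is odd, every regular element of $\cP_d$ or $\cG_d$ is explosive.
\item[(c)] In the remaining cases, the indefinite Diophantine elements of $\cF$ have positive measure.
\end{itemize}
\end{theorem}

We can say more at weak coupling. Let $d\ge4$ be even. For $a>0$ and $k\in\RR^{d-1}$, put
\begin{equation}\label{eq:Pak}
P_{a,k}=\tfrac12p_x^2-\tfrac12p_y^2+(ax)^d-y^d+K(x,y),\qquad K=\sum_{i=1}^{d-1}k_ix^iy^{d-i}.
\end{equation}
Any negative coefficient of $y^d$ can be brought to $-1$ by rescaling time.

\begin{theorem}[Weakly coupled ghosts]\label{thm:weak}
Let $J\subset(0,\infty)$ be a compact interval of positive length. There is an open ball $\cB\subset\RR^{d-1}$ centred at $0$ with the following properties.
\begin{itemize}
\item[(a)] The measure of $\{a\in J:P_{a,k}\text{ is Diophantine}\}$ tends to the length of $J$ as $k\to0$.
\item[(b)] For $(a,k)$ in an open dense subset of $J\times\cB$, the flow at infinity has a hyperbolic closed orbit.
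\item[(c)] For almost every $(a,k)\in J\times\cB$ such that $P_{a,k}$ is Diophantine, and every $H$ with principal part $P_{a,k}$, all polynomial first integrals of $H$ are polynomials in $H$.
\item[(d)] For each $k$ in a residual subset of $\cB$, there is $a\in J$ such that $\Sigma$ is a suspension with irrational rotation number and $P_{a,k}$ has an unbounded solution.
\end{itemize}
\end{theorem}

Parts (a) and (c) answer the question of \cite{DHMV}. Part (d) shows that ``Diophantine'' cannot be replaced by ``irrational'' in $H_3$.

\subsection{An explicit higher-derivative family}

\begin{theorem}[Stable Pais--Uhlenbeck interactions]\label{thm:PU}
Let $c>0$, let $b_0,b_1\in\RR$, and let $V$ be any polynomial of degree at most $5$. Every solution of the Euler--Lagrange equation of
\[
L=\tfrac12\ddot x^2-(b_0+b_1x+5c\,x^2)\,\dot x^2+c^2x^6+V(x)
\]
exists for all time and is bounded together with its derivatives.
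\end{theorem}

For $b_0=\frac12(\omega_1^2+\omega_2^2)$, $b_1=0$ and $V=\frac12\omega_1^2\omega_2^2x^2$, this is the Pais--Uhlenbeck oscillator with the interaction $c^2x^6-5c\,x^2\dot x^2$. The frequencies may be equal, and any cubic, quartic or quintic term may be added to $V$.

\begin{remark}
The exceptional set in Theorem~\ref{thm:ae}(a) cannot be removed. The system $p_xp_y+y(x+x^3)$ discussed in \cite{DS} is complete and has linearly growing solutions. Its principal part is not regular.

We do not classify such principal parts. Nor do we decide the regular cases left out by Theorems~\ref{thm:bounded} and~\ref{thm:blow}, which involve Liouville rotation numbers or non-hyperbolic closed orbits. The method is limited to two degrees of freedom, since it needs tori that separate the energy level.
\end{remark}

\section{Some lemmas on the dynamics near infinity}\label{sec:lem}

\subsection{Circle and annulus maps}

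The first two lemmas are known results.

\begin{lemma}[Linearization]\label{lem:lin}
Let $f$ be a smooth orientation-preserving circle diffeomorphism with irrational rotation number $\omega$.
\begin{itemize}
\item[(a)] The map $f$ is minimal (Denjoy). If $\omega$ is Diophantine, then $f=h\circ R_\omega\circ h^{-1}$ for a smooth diffeomorphism $h$ \cite{Her79,Yoc}.
\item[(b)] Given $\gamma,\eta,w>0$, there is $\ep>0$ with the following property \cite{Arn}. Suppose that $|\omega-m/n|\ge\gamma n^{-3}$ for all $m/n$, and that $f$ is holomorphic with $|f-R_\omega|<\ep$ on $|\mathrm{Im}\,\theta|<w$. Then $\|(h^{-1})'\|\le1+\eta$.
\end{itemize}
\end{lemma}

An \emph{essential circle} in an annulus is a simple closed curve that is not contractible.

\begin{lemma}[Herman's last geometric theorem \cite{FK}]\label{lem:FK}
Let $F$ be a smooth diffeomorphism of $\TT\times\RR$, isotopic to the identity, such that every essential circle meets its image. Suppose that $\TT\times\{0\}$ is invariant, with Diophantine rotation number. Then every neighbourhood of $\TT\times\{0\}$ contains another smooth invariant essential circle.
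\end{lemma}

In the next lemma, part (a) is due to Herman \cite{Her77}, and part (b) is an elementary variant of a theorem of Tsujii \cite{Tsu}. We include the short proofs.

\begin{lemma}[Families of circle maps]\label{lem:fam}
Let $f_\mu$ be a smooth family of circle diffeomorphisms over a compact interval $I$, and let $\rho(\mu)=\rho(f_\mu)$.
\begin{itemize}
\item[(a)] If $f_\mu=h\circ R_{\rho(\mu)}\circ h^{-1}$ with $h$ smooth, then for all $\mu'\in I$,
\begin{equation}\label{eq:lip}
|\rho(\mu')-\rho(\mu)|\le\|(h^{-1})'\|\,\|\partial_\mu f\|\,|\mu'-\mu| .
\end{equation}
If $\rho$ is not constant, it is Diophantine on a set of positive measure.
\item[(b)] If $\partial_\mu f$ never vanishes, then $\rho$ takes each irrational value at most once, and it is Liouville only on a null set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The distance from $h^{-1}\circ f_{\mu'}\circ h$ to $R_{\rho(\mu)}$ is at most the right-hand side of \eqref{eq:lip}, which proves the inequality. By Lemma~\ref{lem:lin}(a), the set where $\rho$ is Diophantine is therefore a countable union of sets on which $\rho$ is Lipschitz. If it were null, its image would be null. But this image consists of all the Diophantine numbers in the interval $\rho(I)$.

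(b) We may assume $\partial_\mu f\ge c>0$. For $\mu>\mu'$, monotonicity gives $f_\mu^n\ge f_{\mu'}^n+c(\mu-\mu')$. If $\rho(\mu')>m/n$, then $f^n_{\mu'}(\theta)>\theta+m$ for all $\theta$, and so
\[
\rho(\mu)-\frac mn\ge\frac{c(\mu-\mu')}{n}.
\]
If $\rho(\mu)=\rho(\mu')$ is irrational, its lower convergents give $c(\mu-\mu')\le1/n$ for arbitrarily large $n$, which is impossible.

The same inequality shows that $\{\mu:0<\rho(\mu)-m/n<n^{-4}\}$ has length at most $n^{-3}/c$. The symmetric argument applies on the other side of $m/n$. For each $n$, only $O(n)$ values of $m$ give a non-empty set. Since $\sum n^{-2}<\infty$, the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Monotonicity of the return maps}

The kernel of $\lambda|_S$ is a contact structure. Contact planes rotate monotonically along a flow tangent to them; see, for instance, \cite{ET}. In our setting this takes the following form.

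\begin{lemma}[Monotonicity]\label{lem:mono}
Let $P$ belong to one of the spaces for which $G$ is defined in \eqref{eq:G}. Suppose that, for $\mu$ in an open interval $I\ni0$, the polynomial $P_\mu=P+\mu G$ is regular and its flow at infinity has no zeros. Then its surfaces $\Sigma_\mu$ can be identified with $\Sigma$, smoothly in $\mu$, so that every smooth family $\Pi_\mu$ of return maps to a fixed transversal satisfies $\partial_\mu\Pi_\mu\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeros}, the forms $\lambda$ and $\dif P_\mu$ are independent on $T_uS$ for $u\in\Sigma_\mu$. Let $W\in T_uS$ be the solution of least norm of
\[
\lambda(W)=0,\qquad \dif P_\mu(W)=-G .
\]
The field $\partial_\mu+W$ is smooth and tangent to $\{(\mu,u):P_\mu(u)=0\}$. Its flow gives diffeomorphisms $\Sigma\to\Sigma_\mu$. We use them to pull back all objects to $\Sigma$, where we denote them by $Y_\mu$, $\beta_\mu$, $g_\mu$ and $G_\mu$.

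Since $\lambda(W)=0$, Cartan's formula and \eqref{eq:basic} give
\[
(\partial_\mu\beta_\mu)(Y_\mu)=\Omega(W,Y_\mu)=\dif P_\mu(W)=-G_\mu .
\]
Differentiating $\beta_\mu(Y_\mu)=0$, we obtain $\beta_\mu(\partial_\mu Y_\mu)=G_\mu$.

Fix an initial point and let $u(\tau)$ be its orbit under $Y_\mu$. By variation of constants and \eqref{eq:transport}, for $T>0$,
\[
\beta_\mu\big(\partial_\mu u(T)\big)=\int_0^T\exp\Big(-\kappa\int_\tau^Tg_\mu(u(\tau'))\,\dif\tau'\Big)\,G_\mu(u(\tau))\,\dif\tau .
\]
This is positive by the observation after \eqref{eq:G}. When $T$ is the return time, $\partial_\mu\Pi_\mu$ differs from $\partial_\mu u(T)$ by a multiple of $Y_\mu$. Hence $\beta_\mu(\partial_\mu\Pi_\mu)>0$.
\end{proof}

\subsection{Compactification of an energy level}

We keep the terms of lower degree near infinity and cut them off elsewhere. This will make the return map globally defined.

\begin{lemma}[Compactification]\label{lem:comp}
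Let $H$ have a regular indefinite principal part $P$, and let $E\in\RR$. For every small $\ep>0$ there is a smooth function $\tilde H$ on $\RR^4\setminus\{0\}$, equal to $H-E$ for $s\le\ep$, with the following properties. The level $\{\tilde H=0\}$ is regular and has global coordinates $(v,s)\in\Sigma\times(0,\infty)$. In the time $\tau$ given by $\dif t=s^{D-\kappa}\dif\tau$, its flow is
\begin{equation}\label{eq:Z}
v'=Y(v)+\tilde Y(v,s),\qquad s'=-s\big(g(v)+\tilde g(v,s)\big).
\end{equation}
The terms $\tilde Y$ and $\tilde g$ extend smoothly to $s>-\ep$, vanish at $s=0$, and are uniformly $O(\ep)$.
\end{lemma}

\begin{proof}
Write $H-E=P+\sum_{j=1}^DQ_j$, with $Q_j$ homogeneous of degree $D-j$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\tilde H=P+\chi(s/\ep)\sum_jQ_j$. Then
\[
s^D\tilde H=P(u)+\chi(s/\ep)\sum_{j=1}^Ds^jQ_j(u).
\]
The right-hand side is smooth on $S\times(-\ep,\infty)$. For each $s$ it is $O(\ep)$-close to $P$ in $C^2(S)$, uniformly in $s$. Its zero set in $S$ is therefore regular and $O(\ep)$-close to $\Sigma$, and the nearest-point projection $\pi$ maps it diffeomorphically onto $\Sigma$. We put $v=\pi(u)$.

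The vector field of $\chi(s/\ep)Q_j$ is
\[
\chi(s/\ep)X_{Q_j}+(s/\ep)\chi'(s/\ep)\,Q_jX_{\log s}.
\]
Both scalar factors involving $\chi$ are bounded independently of $\ep$ and vanish for $s\ge2\ep$. The field $Q_jX_{\log s}$ scales under $\delta_r$ in the same way as $X_{Q_j}$. By \eqref{eq:polar}, this term contributes to $u'$ and to $s'/s$ a bounded smooth multiple of $s^j$, supported in $s\le2\ep$. Applying the differential of $\pi$ gives \eqref{eq:Z}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We first prove the two halves of the criterion. We then show that they cover almost every principal part, and finally we treat weak coupling and the explicit example.

\subsection{Confinement by invariant tori}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\Sigma$ is empty, the energy levels are compact. Otherwise fix a solution, let $E$ be its energy, and apply Lemma~\ref{lem:comp}. Let $\Sigma'$ be a component of $\Sigma$, with its map $\vp$.

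\step{Step 1: The return map}
For $\ep$ small, $\vp'$ is bounded below by a positive constant along \eqref{eq:Z} on $\Sigma'\times[0,\infty)$. Also $|s'/s|$ is bounded. Hence the flow is complete and returns to $\{\vp=0\}\cong\TT\times[0,\infty)$ in bounded time, in both directions. Between consecutive returns, $s$ changes by at most a fixed factor $C>1$. The return map is a smooth diffeomorphism
\[
F(\theta,s)=\big(\Theta(\theta,s),\,sA(\theta,s)\big),\qquad A>0,
\]
and $\Theta(\cdot,0)$ has Diophantine rotation number.

We double the annulus by putting $s=\sigma^2$:
\[
\hat F(\theta,\sigma)=\Big(\Theta(\theta,\sigma^2),\,\sigma\sqrt{A(\theta,\sigma^2)}\Big).
\]
The same construction applies to $F^{-1}$, so $\hat F$ is a smooth diffeomorphism of $\TT\times\RR$. It commutes with $\sigma\mapsto-\sigma$. It preserves the orientation and each end, so it is isotopic to the identity.

\step{Step 2: The intersection property}
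Suppose that an essential circle $\Gamma$ is disjoint from $\hat F(\Gamma)$. By approximation we may take it smooth. Let $N$ be the closed region below $\Gamma$. One of the maps $\hat F^{\pm1}$ sends $N$ into its interior. By minimality on $\{\sigma=0\}$, this circle is either disjoint from $N$ or contained in $N$. In the latter case it lies in the interior of $N$, because it is invariant. So $\Gamma$ avoids $\{\sigma=0\}$, and by symmetry we may regard it as a curve in the section $\TT\times(0,\infty)$ of $\{\tilde H=0\}$.

This section is transverse to $X_{\tilde H}$, so $\Omega$ restricts to an area form on it. On the other hand, $\Omega$ vanishes on the tube of orbits from $\Gamma$ to $F(\Gamma)$. Stokes' theorem gives $\oint_{F(\Gamma)}\lambda=\oint_\Gamma\lambda$. The annulus between the two curves therefore has zero area, a contradiction.

\step{Step 3: Invariant circles}
By Lemma~\ref{lem:FK}, $\hat F$ has invariant essential circles arbitrarily close to $\{\sigma=0\}$ and different from it. They are disjoint from $\{\sigma=0\}$, again by minimality. Using the symmetry, for every $\eta>0$ we obtain an $F$-invariant essential circle $\Gamma\subset\TT\times(0,\eta)$. The region between $\{s=0\}$ and $\Gamma$ is invariant under $F$ and $F^{-1}$.

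\step{Step 4: Confinement}
Let $M$ be the union of the orbits of \eqref{eq:Z} through this region. With $\eta'=C^{-1}\min_\Gamma s>0$, we have
\[
\Sigma'\times[0,\eta')\subset M\subset\Sigma'\times[0,C\eta).
\]
Choose $\eta$ so small that $C\eta<\ep$ and the initial point of our solution lies outside $\{s<C\eta\}$. The first condition ensures that $M\cap\{s>0\}$ is a union of whole orbits of $X_H$. By the second, our solution is not one of them.

Repeating this for the finitely many components of $\Sigma$, we find that $s$ is bounded away from zero along the solution. Hence the solution is bounded.
\end{proof}

\subsection{Blow-up in finite time}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
Fix $E$ and consider \eqref{eq:Z}. It suffices to find an orbit in $\{0<s<\ep\}$ along which $s\to0$ exponentially as $\tau\to+\infty$ or as $\tau\to-\infty$. Such an orbit is a solution of $X_H$, and it reaches infinity in the finite time $\int s^{D-\kappa}\dif\tau$.

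Suppose that $Y(v)=0$. Then $X_P(v)=g(v)\cE(v)$, and $g(v)\ne0$ because $P$ is regular. Reversing time if necessary, we may assume $g(v)>0$. At the equilibrium $(v,0)$, the covector $\dif s$ is a left eigenvector of the linearization, with eigenvalue $-g(v)$. So the stable subspace is not contained in $\ker\dif s$. The local stable manifold, whose orbits converge exponentially, therefore contains points with $s>0$.

Suppose now that $Y$ has a hyperbolic closed orbit, and put $\Lambda=\exp(-\oint g\,\dif\tau)$. By \eqref{eq:transport}, its multiplier in $\Sigma$ is $\Lambda^\kappa$. By \eqref{eq:Z}, its multiplier in the direction transverse to $\{s=0\}$ is $\Lambda$. Hyperbolicity means $\Lambda\ne1$. In one direction of time, the orbit thus attracts a whole neighbourhood exponentially.
\end{proof}

\subsection{Classification almost everywhere}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
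We begin with (b), which also proves (a) for odd $d$.

\step{Step 1: Odd degree}
It suffices to find $z\ne0$ with $X_P(z)=c\,\cE(z)$. Indeed, $c\ne0$ by regularity, so $0=\dif P(X_P)=cDP(z)$ gives $P(z)=0$. The dilate of $z$ on $S$ is then a zero of $Y$.

In $\cP_d$, the field $X_P$ is an even function of $z$, so the map $X_P/|X_P|:S\to S$ has even degree. If $X_P(z)$ were never parallel to $z$, this map would be homotopic to the identity, which has degree one.

In $\cG_d$, the form $yV_x+xV_y$ has odd degree, so it vanishes at some $(x,y)\ne0$. There $(-V_x,V_y)=b\,(x,y)$, with $b\ne0$ by regularity. Replacing $(x,y)$ by its opposite changes the sign of $b$, so we may write $b=2dc^2$. The point $z=(x,y,2cx,-2cy)$ satisfies $X_P(z)=c\,\cE(z)$.

\step{Step 2: Reduction to lines}
From now on, $G$ is given by \eqref{eq:G}. Among regular principal parts, having a zero of $Y$ is a closed condition. Having a hyperbolic closed orbit and satisfying $H_2$ are open conditions, and rotation numbers vary continuously. So the sets in the statement are Borel, and by Fubini's theorem it is enough to prove (a) on each line $P+\mu G$, for almost every $\mu$ at which $P+\mu G$ is regular.

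Parameters at which $Y$ has a zero are explosive. The other regular parameters form countably many open intervals. On each of them we use the identification of Lemma~\ref{lem:mono}.

\step{Step 3: Non-hyperbolic closed orbits}
Consider the set of triples $(\mu,v,T)$, with $T>0$, such that $v$ is $T$-periodic for $Y_\mu$. Near one such triple, the others correspond to fixed points of a family of return maps $\Pi_\mu(\theta)$. Since $\partial_\mu\Pi_\mu\ne0$, these fixed points form a smooth graph $\mu=\alpha(\theta)$, on which
\begin{equation}\label{eq:sard}
\partial_\theta\Pi_\mu-1=-\alpha'(\theta)\,\partial_\mu\Pi_\mu .
\end{equation}
Multipliers are positive by \eqref{eq:transport}. Hence non-hyperbolic orbits occur only at critical values of $\alpha$, which form a null set by Sard's theorem. Countably many such neighbourhoods cover the set of triples. Thus, for almost every $\mu$, every closed orbit of $Y_\mu$ is hyperbolic.

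\step{Step 4: Liouville rotation numbers}
Suppose that $Y_{\mu_0}$ has no closed orbit. Then each component is a suspension, and the same maps $\vp$ serve for $\mu$ near $\mu_0$. By Lemmas~\ref{lem:mono} and~\ref{lem:fam}(b), for almost every such $\mu$ no component has a Liouville rotation number. Countably many of these intervals cover the parameters without closed orbits. So almost every such parameter is Diophantine. Together with Step 3 and Theorems~\ref{thm:bounded} and~\ref{thm:blow}, this proves (a).

\step{Step 5: Positive measure}
Each space in (c) contains a Diophantine element $P$ whose surface $\Sigma$ is a single torus. In $\cG_d$ take $P_{a,0}$, and in $\cP_d$ take
\[
a^{d/2}(x^2+p_x^2)^{d/2}-(y^2+p_y^2)^{d/2},
\]
with $a$ Diophantine. In both cases the two oscillators are uncoupled, and on $\{P=0\}$ their frequencies have ratio $a$. For $\cO$ use Lemma~\ref{lem:PU}.

For $P'$ near $P$, identify the surface of $P'$ with $\Sigma$ by nearest-point projection. We obtain return maps that depend smoothly on $P'$, and a continuous rotation number $\rho(P')$. In the identification of Lemma~\ref{lem:mono}, the rotation number of $P+\mu G$ is non-constant on every interval around $0$, by Lemma~\ref{lem:fam}(b). It therefore takes uncountably many values. Since $GL(2,\ZZ)$ is countable, so does $\rho(P+\mu G)$.

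Fix a small $\mu_1$ with $\rho(P+\mu_1G)\ne\rho(P)$. The same inequality holds for all $P'$ near $P$. By Lemma~\ref{lem:fam}(a), each segment from $P'$ to $P'+\mu_1G$ contains a set of Diophantine elements of positive length. Fubini's theorem gives (c).
\end{proof}

\subsection{Weak coupling}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Fix a compact interval $J'\subset(0,\infty)$ containing $J$ in its interior. For $a\in J'$ and $k$ small, $P_{a,k}$ is regular.

\step{Step 1: The flow at infinity in angle variables}
Let $\xi$ be the even solution of $\xi''+d\,\xi^{d-1}=0$ with minimal period $1$ and $\xi(0)>0$. Put $e_0=\frac12\xi'^2+\xi^d$ and
\[
x=a^{-1}r_1^2\xi(\theta),\quad p_x=r_1^d\xi'(\theta),\quad y=r_2^2\xi(\vp),\quad p_y=-r_2^d\xi'(\vp).
\]
Substitution gives
\[
P_{a,k}=e_0(r_1^{2d}-r_2^{2d})+K,\qquad
\lambda=\frac{2de_0}{\kappa}\big(a^{-1}r_1^\kappa\,\dif\theta-r_2^\kappa\,\dif\vp\big).
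\]
Since $K=O(|k|)(r_1^{2d}+r_2^{2d})$, the ratio $b=r_1/r_2$ is close to $1$ on $\Sigma$. It is the unique solution near $1$ of
\[
e_0(b^{2d}-1)+K\big(a^{-1}b^2\xi(\theta),\xi(\vp)\big)=0,
\]
and it is analytic in $(\theta,\vp,a,k)$. Thus $\Sigma$ is a torus with coordinates $(\theta,\vp)$. The form $\beta$ has no zeros, so neither does $Y$. Since $\beta(Y)=0$, the orbits of $Y$ solve
\begin{equation}\label{eq:slope}
\frac{\dif\theta}{\dif\vp}=a\,b^{-\kappa}
=a+\frac{a\kappa}{2de_0}K\big(a^{-1}\xi(\theta),\xi(\vp)\big)+O(|k|^2).
\end{equation}
Hence $\Sigma$ is a suspension, and its return map $f_{a,k}$ is the time-one map of \eqref{eq:slope}. Denote its rotation number by $\rho(a,k)$. We have $f_{a,k}=R_a+O(|k|)$ on a fixed complex strip, and
\[
\partial_af_{a,k}=1+O(|k|),\qquad \rho(a,k)=a+O(|k|).
\]
Let $3\ell$ be the distance from $J$ to the ends of $J'$. We choose $\cB$ so that $\partial_af_{a,k}\ge1/2$ and $|\rho-a|\le\ell$ on $J'\times\cB$.

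\step{Step 2: Nearly full measure}
Fix $\gamma,\eta>0$. Let $\Delta_\gamma$ be the set of $\omega$ with $|\omega-m/n|\ge\gamma n^{-3}$ for all $m/n$, and let $J_k=\{a\in J:\rho(a,k)\in\Delta_\gamma\}$. By Lemma~\ref{lem:lin}(b) and \eqref{eq:lip}, for small $k$ the function $\rho(\cdot,k)$ is Lipschitz on $J_k$ with constant $(1+\eta)(1+O(|k|))$. The image of $J_k$ is $\rho(J,k)\cap\Delta_\gamma$, whose measure is at least $|J|-O(|k|)-O(\gamma)$. Therefore
\[
\liminf_{k\to0}|J_k|\ge\frac{|J|-O(\gamma)}{1+\eta}.
\]
Letting $\gamma$ and $\eta$ tend to zero proves (a).

\step{Step 3: Opening of the resonances}
Let $m/n$ be a reduced fraction within distance $\ell$ of $J$. For $k\in\cB$, the rotation number is smaller than $m/n$ at the left end of $J'$ and larger at the right end. So for every $\theta$ there is a unique $a=\alpha(\theta,k)\in J'$ with
\[
f^n_{a,k}(\theta)=\theta+m .
\]
The function $\alpha$ is analytic on $\TT\times\cB$. The range of $\alpha(\cdot,k)$ is the \emph{plateau} $\{a:\rho(a,k)=m/n\}$.

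By \eqref{eq:slope}, the derivative $\partial\alpha/\partial k_{d-1}$ at $k=0$ is a non-zero multiple of
\[
\frac1n\int_0^n\xi^{d-1}\Big(\theta+\frac mn\vp\Big)\,\xi(\vp)\,\dif\vp .
\]
Let $c_j$ be the Fourier coefficients of $\xi$. Since $\xi^{d-1}=-\xi''/d$, the $n$th Fourier coefficient of this function of $\theta$ is $4\pi^2n^2c_nc_m/d$. By Lemma~\ref{lem:four}, it is non-zero when $m$ and $n$ are both odd. We call such fractions \emph{odd}; they are dense in $\RR$.

For an odd fraction, analyticity now shows that $\alpha(\cdot,k)$ is constant only on a closed nowhere dense set of $k$. Let $\cB'\subset\cB$ be the complement of the union of these sets. It is residual, and for $k\in\cB'$ the plateaux of the odd fractions have positive length.

Fix $k\in\cB'$ and an interval $I\subset J$. If $\rho$ is constant on $I$, its value is rational by Lemma~\ref{lem:fam}(b), and $I$ lies in a plateau. Otherwise $I$ contains the plateau of an odd fraction. In both cases, by Sard's theorem, $I$ contains a regular value attained by some $\alpha(\cdot,k)$. By \eqref{eq:sard}, the corresponding closed orbit is hyperbolic. Since hyperbolic orbits persist, (b) follows.

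\step{Step 4: Absence of a second integral}
The homogeneous polynomials of degree $N$ that Poisson commute with $P_{a,k}$ form the kernel of a matrix depending polynomially on $(a,k)$. Off a proper algebraic set this matrix has maximal rank, and its kernel varies continuously. Take a Diophantine parameter outside all these sets, whose union is null, and write $P=P_{a,k}$.

Suppose that $P$ has a homogeneous polynomial integral that is not a constant multiple of a power of $P$. Choose one, $\Phi$, of least degree. It is not divisible by $P$, for otherwise $\Phi/P$ would be another.

We claim that $\Phi$ does not vanish identically on $\Sigma$. Division by $P$ leaves a remainder $\Phi_0+p_x\Phi_1$, with $\Phi_0,\Phi_1$ polynomials in $(x,y,p_y)$. On a non-empty open set of $(x,y,p_y)$, the equation $P=0$ has two opposite non-zero roots $p_x$. If $\Phi$ vanished on $\{P=0\}$, we would get $\Phi_0=\Phi_1=0$. This proves the claim.

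The zero set of $\Phi$ in $\Sigma$ is closed and invariant, so it is empty by minimality. By continuity of the kernel, every nearby $P_{a',k'}$ also has a homogeneous integral of positive degree with no zeros on its surface. All its solutions of zero energy are then bounded. This contradicts (b) and Theorem~\ref{thm:blow}.

Now let $H$ have principal part $P$, and let $\Psi$ be a polynomial integral of $H$. The principal part of $\Psi$ commutes with $P$, so it equals $cP^j$. Then $\Psi-cH^j$ is an integral of lower degree, and induction proves (c).

\step{Step 5: Irrational rotation numbers with unbounded motion}
We use a Baire argument of the kind found in \cite{Her79}. Fix $k\in\cB'$ and omit it from the notation. Let $Z$ be the closure of the set of interior points of $J$ at which $\rho$ is irrational. Each plateau meets $Z$ in at most two points, and these are not isolated in $Z$. So $\rho$ is irrational on a residual subset of $Z$.

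By Lemma~\ref{lem:fam}(b), the endpoints of the odd plateaux interior to $J$ form a dense subset of $Z$. At such an endpoint, $f_a^n-m$ has a fixed point and is not the identity. Its iterates shrink some interval to a point, and hence
\begin{equation}\label{eq:inf}
\inf_{j\ge0}\,\min_\theta\,(f_a^j)'(\theta)=0 .
\end{equation}
Condition \eqref{eq:inf} defines a $G_\delta$ set. It therefore holds at some $a\in Z$ with irrational rotation number.

For this $a$, there is a single $\theta$ with $\inf_j(f_a^j)'(\theta)=0$. Otherwise Baire's theorem would give an interval on which all $(f_a^j)'$ have a common positive lower bound. By minimality, every orbit enters that interval in a bounded number of steps, which contradicts \eqref{eq:inf}.

Consider a solution of $X_P$ with zero energy lying over this $\theta$. By \eqref{eq:polar} and \eqref{eq:transport}, the value of $s^\kappa$ at its $j$th return is comparable to $(f_a^j)'(\theta)$. The solution is therefore unbounded, which proves (d).
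\end{proof}

\subsection{The higher-derivative family}

\begin{proof}[Proof of Theorem~\ref{thm:PU}]
Replacing $x$ by $x/\sqrt c$ and $L$ by $cL$, we may assume $c=1$. The Euler--Lagrange equation is equivalent to Hamilton's equations for
\[
H=p_xy+\tfrac12p_y^2+5x^2y^2-x^6+(b_0+b_1x)y^2-V(x).
\]
With the weights $(1,2,4,3)$, the last two terms have degree at most $5$. The principal part is Diophantine by Lemma~\ref{lem:PU}, so Theorem~\ref{thm:bounded} applies. Each derivative of $x$ is a polynomial in $z$, and is therefore bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, \emph{Small denominators I. Mapping the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.

\bibitem{CR} Y. Carri\`ere and L. Rozoy, \emph{Compl\'etude des m\'etriques lorentziennes de $T^2$ et diff\'eomorphismes du cercle}, Bol. Soc. Brasil. Mat. 25 (1994), 223--235.

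\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, \emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0}, Comm. Pure Appl. Math. 73 (2020), 421--462.

\bibitem{DS} T. Damour and A. Smilga, \emph{Dynamical systems with benign ghosts}, Phys. Rev. D 105 (2022), 045018; arXiv:2110.11175.

\bibitem{DHMV} C. Deffayet, A. Held, S. Mukohyama and A. Vikman, \emph{Global and local stability for ghosts coupled to positive energy degrees of freedom}, JCAP 11 (2023), 031; arXiv:2305.09631.

\bibitem{DMV} C. Deffayet, S. Mukohyama and A. Vikman, \emph{Ghosts without runaway instabilities}, Phys. Rev. Lett. 128 (2022), 041301.

\bibitem{DZ} R. Dieckerhoff and E. Zehnder, \emph{Boundedness of solutions via the twist-theorem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987), 79--95.

\bibitem{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

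\bibitem{EGS} V. Errasti D\'iez, J. Gaset Rif\`a and G. Staudt, \emph{Foundations of ghost stability}, arXiv:2408.16832.

\bibitem{FK} B. Fayad and R. Krikorian, \emph{Herman's last geometric theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 193--219.

\bibitem{FF} A. Felski and A. Fring, \emph{Conformal bi-Hamiltonian structure and integrability of an interacting Pais--Uhlenbeck oscillator}, arXiv:2602.12858.

\bibitem{Her77} M. R. Herman, \emph{Mesure de Lebesgue et nombre de rotation}, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 271--293.

\bibitem{Her79} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KF} V. V. Kozlov and S. D. Furta, \emph{Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations}, Springer, 2013.

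\bibitem{McG} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem{MF} Z. Molaee and S. Fatholahzadeh, \emph{Stability and chaotic dynamics in a nonlinearly confined ghost-sector Hamiltonian}, arXiv:2607.23659.

\bibitem{Mor} G. R. Morris, \emph{A case of boundedness in Littlewood's problem on oscillatory differential equations}, Bull. Austral. Math. Soc. 14 (1976), 71--93.

\bibitem{PU} A. Pais and G. E. Uhlenbeck, \emph{On field theories with non-localized action}, Phys. Rev. 79 (1950), 145--165.

\bibitem{Rus} H. R\"ussmann, \emph{Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition}, Ergodic Theory Dynam. Systems 22 (2002), 1551--1573.

\bibitem{Sm05} A. Smilga, \emph{Benign vs.\ malicious ghosts in higher-derivative theories}, Nuclear Phys. B 706 (2005), 598--614.

\bibitem{Sm26} A. Smilga, \emph{Higher derivatives and ghosts through three centuries}, arXiv:2611.34097.

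\bibitem{Tsu} M. Tsujii, \emph{Rotation number and one-parameter families of circle diffeomorphisms}, Ergodic Theory Dynam. Systems 12 (1992), 359--363.

\bibitem{Yoc} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 17 (1984), 333--359.

\end{thebibliography}

\appendix

\section{Computation of an explicit rotation number}

The principal part below generates the stationary fifth-order modified Korteweg--de Vries equation
\[
x^{(4)}+10x^2\ddot x+10x\dot x^2+6x^5=0,
\]
whose integrability is classical. We use its second integral only to find the flow at infinity. The terms of lower degree in Theorem~\ref{thm:PU} are not required to preserve it.

\begin{lemma}\label{lem:PU}
The element $P=p_xy+\frac12p_y^2+5x^2y^2-x^6$ of $\cO$ is regular. Its surface $\Sigma$ is a single torus and a suspension, with rotation number in $\QQ(\sqrt2)\setminus\QQ$. In particular, $P$ is Diophantine.
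\end{lemma}

\begin{proof}
Hamilton's equations are
\[
\dot x=y,\qquad\dot y=p_y,\qquad\dot p_y=-p_x-10x^2y,\qquad\dot p_x=6x^5-10xy^2,
\]
and the origin is the only equilibrium. The homeomorphism $z\mapsto(x^3,y,p_x+5x^2y,p_y)$ turns $P$ into a quadratic form of signature $(2,2)$. Hence $\{P=0\}\setminus\{0\}$ is non-empty and connected, and so is $\Sigma$.

Put
\[
A=2xp_y-y^2+3x^4,\qquad B=-p_x-4x^2y .
\]
Then $\dot A=2xB$ and $\dot B=-2xA$. So $\Phi=A^2+B^2$ is a first integral, homogeneous of degree $8$.

Suppose that $P=\Phi=0$. From $P=B=0$ we get $p_y^2=2x^6-2x^2y^2$. From $A=0$ we get $(y^2-3x^4)^2=4x^2p_y^2$. Together these give $(y^2+x^4)^2=0$, and then $z=0$. Thus $\Phi>0$ on $\Sigma$.

The dilations therefore identify $\Sigma$ with $\mathcal T=\{P=0,\ \Phi=1\}$, and $Y$ with a positive multiple of $X_P$. The forms $\dif P$ and $\dif\Phi$ are independent on $\mathcal T$, because there $\dif P\ne0$, $\dif P(\cE)=0$ and $\dif\Phi(\cE)=8$. By the Liouville--Arnold theorem, $\mathcal T$ is a Lagrangian torus, with angles $(\vartheta_1,\vartheta_2)\in\TT^2$ in which $X_P$ is a constant vector $(\nu_1,\nu_2)\ne0$.

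The closed form $\lambda|_{\mathcal T}$ equals $\ell_1\dif\vartheta_1+\ell_2\dif\vartheta_2$ plus an exact form, for some constants $\ell_1,\ell_2$. Averaging the identity $\lambda(X_P)=0$ gives
\begin{equation}\label{eq:periods}
\ell_1\nu_1+\ell_2\nu_2=0 .
\end{equation}
The torus $\mathcal T$ contains the two closed curves
\[
\Gamma_\pm:\qquad y=0,\qquad p_y=\pm\sqrt2\,x^3,\qquad p_x^2+(3\pm2\sqrt2)^2x^8=1 .
\]
The form $\lambda-p_x\dif x-p_y\dif y$ is exact. So, with suitable orientations,
\[
\oint_{\Gamma_\pm}\lambda=\oint_{\Gamma_\pm}p_x\,\dif x=(3\pm2\sqrt2)^{-1/4}\operatorname{area}\{p_x^2+x^8\le1\}.
\]
These two numbers belong to $\ZZ\ell_1+\ZZ\ell_2$, and the ratio of the larger to the smaller is
\[
\Big(\frac{3+2\sqrt2}{3-2\sqrt2}\Big)^{1/4}=1+\sqrt2 .
\]
Consequently $\ell_1$ and $\ell_2$ are rationally independent and $\ell_1/\ell_2\in\QQ(\sqrt2)$. By \eqref{eq:periods}, $\nu_2\ne0$ and $\nu_1/\nu_2\in\QQ(\sqrt2)\setminus\QQ$. Taking $\vp=\pm\vartheta_2$ shows that $\Sigma$ is a suspension with rotation number $\pm\nu_1/\nu_2$. Quadratic irrationals are Diophantine.
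\end{proof}

\section{Fourier coefficients of the anharmonic oscillator}

\begin{lemma}\label{lem:four}
Let $d\ge4$ be even. Let $\xi=\sum_jc_j\mathrm e^{2\pi\mathrm ij\theta}$ be the even solution of $\xi''+d\,\xi^{d-1}=0$ with minimal period $1$ and $\xi(0)>0$. Then $c_j>0$ for every odd $j$.
\end{lemma}

\begin{proof}
By symmetry, $\xi(\theta+\frac12)=-\xi(\theta)$, so the even coefficients vanish. Consider the quotient
\[
\mathcal Q(u)=\Big(\int_\TT u^d\Big)\Big(\int_\TT u'^2\Big)^{-d/2}
\]
on the non-zero real functions $u\in H^1(\TT)$ with this antiperiodicity. It attains its maximum, because $H^1(\TT)$ embeds compactly in $C(\TT)$.

Replacing the Fourier coefficients of $u$ by their moduli preserves $\int u'^2$. Since $d$ is even, it does not decrease $\int u^d$; this is the majorant property of Hardy and Littlewood. So there is a maximizer $u$ with non-negative coefficients. It is even, satisfies $u(0)>0$, and solves $u''+Cu^{d-1}=0$ for some $C>0$. Hence it is a positive multiple of $\xi(n\theta)$ for some odd $n\ge1$. As $\mathcal Q(\xi(n\,\cdot))=n^{-d}\mathcal Q(\xi)$, we must have $n=1$. Thus $c_j\ge0$ for all $j$.

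Let $N=\{j:c_j>0\}$, a non-empty symmetric set of odd integers. By the differential equation, $4\pi^2j^2c_j/d$ is the $j$th term of the $(d-1)$-fold convolution of the sequence $(c_j)$. Since $d-1$ is odd and at least $3$, we get $N+N+N\subset N$, using pairs $j,-j$ for the remaining factors. It follows that $N+N$ is a subgroup $2l\ZZ$ of $\ZZ$ and that $N$ is one of its cosets. In particular $N\subset l\ZZ$. The minimal period of $\xi$ is $1$, so $l=1$, and $N$ is the set of all odd integers.
\end{proof}

\end{document}
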